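\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title[Horizontally $3$-quasi-Sasakian manifolds]{The classification of horizontally $3$-quasi-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $3$-quasi-Sasakian manifold is known to be either $3$-cosymplectic or locally the product of a $3$-$\alpha$-Sasakian and a hyper-K\"ahler manifold. We extend this theorem to a local classification of the hyper-normal almost $3$-contact metric manifolds with Killing Reeb vector fields in which one fundamental $2$-form is closed along the horizontal distribution. Up to a hyper-K\"ahler factor there are three families: Konishi bundles, principal bundles over hyper-K\"ahler manifolds, and an explicit $7$-dimensional family whose vertical distribution is not integrable. We deduce that a hyper-normal manifold with one closed fundamental form is $3$-quasi-Sasakian unless it comes from a non-flat abelian instanton. Finally, we determine exactly which sets of normality, closedness and Killing conditions force a manifold to be $3$-quasi-Sasakian.
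\end{abstract}

\maketitle

\section{Introduction}
An almost $3$-contact metric manifold $(M,\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ is $3$-quasi-Sasakian when its three structures are normal and its three fundamental forms $\Phi_\alpha$ are closed. Cappelletti Montano, De Nicola and Dileo showed in \cite{CDD1} that in this case $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$ for a constant $c$. In \cite[Theorem 3.7, Corollary 5.7]{CDD2}, working with structures of constant rank, they obtained the \emph{splitting theorem}: if $c=0$ then $M$ is $3$-cosymplectic, and if $c\ne0$ then $M$ is locally the Riemannian product of a $3$-$\alpha$-Sasakian and a hyper-K\"ahler manifold. The product need not be global \cite{CDY}. Bande and Cappelletti-Montano \cite{BC} have recently characterized such local products by means of contact-symplectic pairs. In another direction, Agricola and Dileo \cite{AD} introduced the $3$-$(\alpha,\delta)$-Sasaki manifolds, whose fundamental forms are in general not closed. Together with Stecker they proved that these manifolds fibre locally over quaternionic-K\"ahler or hyper-K\"ahler manifolds \cite{ADS}; see also \cite{GRS}.

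The $3$-quasi-Sasakian and the $3$-$(\alpha,\delta)$-Sasaki manifolds have three properties in common. They are hyper-normal, their Reeb vector fields are Killing, and $d\Phi_1$ vanishes on triples of horizontal vectors. In this paper we find all the local models of manifolds with these properties, which we call \emph{horizontally $3$-quasi-Sasakian}. Nothing is assumed about the forms $d\eta_\alpha$, their rank, or the brackets of the Reeb vector fields. Both the splitting theorem and the local fibration of \cite{ADS} are special cases of the result. Two of the three families of models are familiar constructions. The third one, which we have not found in the literature, shows that the vertical distribution can fail to be integrable, but only inside a $7$-dimensional factor of a very special form.

The plan of the paper is the following. In \S2 we fix the notation. In \S3 we encode the Lie derivatives of the structure in one endomorphism $h$ and derive the structure equations. In \S4 we suppose the vertical distribution integrable, and show that $M$ is locally either a principal bundle over a hyper-K\"ahler manifold, or the product of a hyper-K\"ahler manifold with the Konishi bundle of a quaternionic-K\"ahler manifold or of an anti-self-dual $4$-manifold. In \S5 we treat the non-integrable case, where the Reeb vector fields generate a $6$-dimensional Lie algebra and the structure is governed by one ordinary differential equation. This completes the classification, Theorem \ref{main}. In \S6 we return to the splitting theorem. We prove that for a hyper-normal manifold with $c\neq0$ one closed fundamental form suffices, and we describe all the exceptions that occur for $c=0$ (Theorem \ref{oneform}). In particular, if two of the structures are quasi-Sasakian then so is the third. Theorem \ref{table} then decides, for every set of normality, closedness and Killing conditions on the three structures, whether it forces $M$ to be $3$-quasi-Sasakian.

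\section{Preliminaries}
Manifolds are connected, and $(\alpha,\beta,\gamma)$ always denotes an even permutation of $\{1,2,3\}$. We use the conventions $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$ and $u\wedge v=u\otimes v-v\otimes u$, which differ by a factor $2$ from those of \cite{CDD2}.

Let $(M^{4n+3},\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ be an almost $3$-contact metric manifold (cf.\ \cite{Blair}). On $M\times\R$ put $G=g+dt^2$, $T=-\partial_t$ and
\[
J_\alpha X=\phi_\alpha X-\eta_\alpha(X)T\quad(X\in TM),\qquad J_\alpha T=\xi_\alpha .
\]
The axioms of the structure say that the $J_\alpha$ are $G$-orthogonal almost complex structures with $J_\alpha J_\beta=J_\gamma$. All our tensors on $M\times\R$ are independent of $t$, and we regard them as tensors of the bundle $E=TM\oplus\R T$ over $M$. The \emph{vertical} and \emph{horizontal} distributions are $\cV=\langle\xi_1,\xi_2,\xi_3\rangle$ and $\cH=\bigcap\ker\eta_\alpha$, and the \emph{fundamental forms} are $\Phi_\alpha=g(\cdot,\phi_\alpha\cdot)$. A form is \emph{horizontal} if its contractions with $\cV$ vanish. For $a\in S^2$ we write $\phi_a=\sum a_\alpha\phi_\alpha$, and likewise for the other indexed objects.

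The structure $(\phi_\alpha,\xi_\alpha,\eta_\alpha)$ is \emph{normal} if $J_\alpha$ is integrable, or equivalently if $[\phi_\alpha,\phi_\alpha]+d\eta_\alpha\otimes\xi_\alpha=0$. It is \emph{quasi-Sasakian} if moreover $d\Phi_\alpha=0$, and then $\xi_\alpha$ is Killing \cite{Blair}. If two of the structures are normal then so is the third \cite{YIK}, and $M$ is called \emph{hyper-normal}. In that case $M\times\R$ is hypercomplex, so every $J_a$ is integrable. The standard identities of normal structures \cite[Chapter 6]{Blair} then give
\begin{equation}\label{normal}
\Lie_{\xi_a}J_a=0,\qquad d\eta_a(\phi_a\cdot,\phi_a\cdot)=d\eta_a\qquad(a\in S^2).
\end{equation}
A hyper-normal manifold is \emph{$3$-$\alpha$-Sasakian} if $d\eta_\delta=c\Phi_\delta$ for $\delta=1,2,3$ and a constant $c\neq0$.

We say that $M$ is \emph{horizontally $3$-quasi-Sasakian} if it is hyper-normal, the $\xi_\alpha$ are Killing, and $d\Phi_1(X,Y,Z)=0$ for all $X,Y,Z\in\cH$. This class is stable under products with hyper-K\"ahler manifolds, which we allow to be points.

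We call an endomorphism $A$ of $E$ \emph{admissible} if it is symmetric and commutes with $J_1,J_2,J_3$. It then defines three $2$-forms on $M$,
\[
\Phi^A_\alpha(X,Y)=G(X,J_\alpha AY).
\]
For $Z\in E$ let $Z^\flat$ be the restriction of $G(Z,\cdot)$ to $TM$, and let $\HH Z$ be the span of $Z,J_1Z,J_2Z,J_3Z$. If $Z\perp\cV$, then the $J_\alpha Z$ are tangent to $M$ and
\begin{equation}\label{contr}
i_{J_\alpha Z}\Phi^A_\alpha=(AZ)^\flat,\qquad
i_{J_\alpha Z}\Phi^A_\beta=-i_{J_\beta Z}\Phi^A_\alpha=(J_\gamma AZ)^\flat .
\end{equation}
In particular $i_{\xi_\alpha}\Phi_\alpha=0$ and $i_{\xi_\alpha}\Phi_\beta=-i_{\xi_\beta}\Phi_\alpha=\eta_\gamma$. Since $J_\alpha A$ is skew-symmetric, we always have $AT\perp\cV$.

\begin{lemma}\label{inj}
If $A$ is admissible and $\Phi^A_\alpha$ vanishes on $\ker\eta_\alpha$ for some $\alpha$, then $A=0$.
\end{lemma}
\begin{proof}
The hypothesis says that $G(\cdot,A\cdot)$ vanishes on $\ker\eta_\alpha$. So $A\xi_\beta$ is orthogonal to $\cH$ and to $\xi_\beta$, and it is orthogonal to each $J_\delta\xi_\beta$ by skew-symmetry. Hence $A$ kills $\HH\xi_\beta=\cH^\perp$. It therefore preserves $\cH$, and vanishes there too.
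\end{proof}

Let $\nabla$ be the Levi Civita connection and $\nabla^{\cH}$ its projection to $\cH$. We say that $M$ is \emph{horizontally parallel} if $\nabla^{\cH}_X(\phi_\alpha|_{\cH})=0$ for all $\alpha$ and all $X\in\cH$. This implies that every $d\Phi_\alpha$ vanishes on $\cH$. The next lemma is the horizontal version of two known facts on almost hyper-Hermitian manifolds, the second of which is Hitchin's lemma \cite{Hitchin}.

\begin{lemma}\label{parallel}
$M$ is horizontally parallel in each of the following cases:
\begin{enumerate}
\item[(i)] $M$ is hyper-normal and $d\Phi_1$ vanishes on $\cH$;
\item[(ii)] $d\Phi_1$, $d\Phi_2$, $d\Phi_3$ vanish on $\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X,Y,Z\in\cH$, \cite[Lemma 6.1]{Blair} reads
\begin{equation}\label{blair}
\begin{split}
2g((\nabla^{\cH}_X\phi_\alpha)Y,Z)={}&d\Phi_\alpha(X,\phi_\alpha Y,\phi_\alpha Z)-d\Phi_\alpha(X,Y,Z)\\
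&+g([\phi_\alpha,\phi_\alpha](Y,Z),\phi_\alpha X).
\end{split}
\end{equation}
In case (i) this gives $\nabla^{\cH}_X\phi_1=0$. Hence $B_X=\nabla^{\cH}_X\phi_2$ anticommutes with $\phi_1$, as well as with $\phi_2$. The expression $g((B_{\phi_2X}-\phi_2B_X)Y,Z)$ is skew in $Y,Z$, and it is symmetric in $X,Y$ because the second structure is normal. So it vanishes. But $B_{\phi_2X}$ anticommutes with $\phi_1$, while $\phi_2B_X$ commutes with it. Thus $B_X=0$.

In case (ii), the kernel of $\Omega=\Phi_2+i\Phi_3$ on $\cH\otimes\mathbb C$ is the $(-i)$-eigenbundle $\cH^{0,1}$ of $\phi_1$. For sections $X,Y$ of $\cH^{0,1}$ and horizontal $Z$ we have $0=d\Omega(X,Y,Z)=-\Omega([X,Y],Z)$, so $[X,Y]_{\cH}\in\cH^{0,1}$. Hence the last term of \eqref{blair} vanishes for $\alpha=1$, and similarly for $\alpha=2,3$.
\end{proof}

\section{The structure equations}
The endomorphism $h$ below extends to our setting the formula $\Lie_{\xi_\alpha}\phi_\beta=c\psi_\gamma$ of \cite[Proposition 3.5]{CDD2}.

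\begin{lemma}\label{lemh}
Suppose that $\Lie_{\xi_1}J_1=0$, and define $h$ by $\Lie_{\xi_1}J_2=J_3h$. Then $h$ commutes with the $J_\alpha$, and it is admissible if $\xi_1$ is Killing. If $M$ is hyper-normal, then
\begin{equation}\label{LJ}
\Lie_{\xi_\alpha}J_\alpha=0,\qquad \Lie_{\xi_\alpha}J_\beta=-\Lie_{\xi_\beta}J_\alpha=J_\gamma h .
\end{equation}
\end{lemma}
\begin{proof}
The endomorphism $\Lie_{\xi_1}J_2$ anticommutes with $J_1$ and $J_2$, and it is skew-symmetric if $\xi_1$ is Killing. This proves the first assertion. In the hyper-normal case, polarizing \eqref{normal} gives $\Lie_{\xi_\alpha}J_\beta=-\Lie_{\xi_\beta}J_\alpha$. Differentiating $J_3=J_1J_2$ along $\xi_1$ and $\xi_2$ then gives the rest of \eqref{LJ}.
\end{proof}

When $h$ is admissible we write
\[
hT=cT+U,\qquad u=U^\flat,\qquad u_\alpha=(\phi_\alpha U)^\flat,\qquad \rho_\alpha=d\eta_\alpha-\Phi^h_\alpha,
\]
where $c$ is a function and $U$ is horizontal. Applying \eqref{LJ} to $T$ yields
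\begin{equation}\label{bracket}
[\xi_\alpha,\xi_\beta]=J_\gamma hT=c\xi_\gamma+\phi_\gamma U ,
\end{equation}
so $\cV$ is integrable if and only if $U=0$. Note also that, by \eqref{LJ}, $\Lie_{\xi_\alpha}h$ is admissible whenever $h$ is admissible and $\xi_\alpha$ is Killing.

\begin{lemma}\label{criterion}
Suppose that $M$ is horizontally parallel and that \eqref{LJ} holds. Then $M$ is hyper-normal if and only if $F_a=d\eta_a|_{\cH}$ is $\phi_a$-invariant for every $a\in S^2$.
\end{lemma}
\begin{proof}
Necessity is part of \eqref{normal}. For the converse, recall that the contraction of the Nijenhuis tensor of $J_1$ with a vector field $Z$ is $\Lie_{J_1Z}J_1-J_1\Lie_ZJ_1$. By \eqref{LJ} it vanishes for $Z=T$ and $Z=\xi_2$, hence on $\cH^\perp$. It remains to show that $[X,Y]$ has type $(0,1)$ for sections $X,Y$ of $\cH^{0,1}$. This holds for its horizontal part, since $M$ is horizontally parallel. The vertical part $-\sum F_\alpha(X,Y)\xi_\alpha$ has type $(0,1)$ provided $F_1(X,Y)=0$ and $(F_2+iF_3)(X,Y)=0$. The first equation holds by hypothesis. For the second, the identity $F_a(\phi_aZ,Y)+F_a(Z,\phi_aY)=0$ is homogeneous quadratic in $a$, so it also holds for $a=(0,1,i)$. For this value $\phi_a$ has kernel and image $\cH^{0,1}$, and we choose $Z$ with $\phi_aZ=X$. Thus $J_1$ is integrable, and so are $J_2$ and $J_3$ by the same argument.
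\end{proof}

\begin{proposition}\label{structure}
In a horizontally $3$-quasi-Sasakian manifold there are horizontal $2$-forms $r_\alpha$, with $r_a$ invariant under $\phi_a$ for every $a\in S^2$, such that
\begin{align}
d\eta_\alpha&=\Phi^h_\alpha+u\wedge\eta_\alpha+r_\alpha,\label{deta}\\
d\Phi_\alpha&=\eta_\beta\wedge r_\gamma-\eta_\gamma\wedge r_\beta-u\wedge\eta_\beta\wedge\eta_\gamma.\label{dPhi}
\end{align}
Moreover, either the set $M_0=\{U\ne0\}$ is dense, or
\begin{equation}\label{integrable}
U=0,\qquad dc=0,\qquad h^2=ch,\qquad \Lie_{\xi_\alpha}h=0 .
\end{equation}
\end{proposition}
\begin{proof}
Since $\xi_\delta$ is Killing, $i_{\xi_\delta}d\eta_\alpha=\Lie_{\xi_\delta}\eta_\alpha=[\xi_\delta,\xi_\alpha]^\flat$. By \eqref{contr} and \eqref{bracket} we get $i_{\xi_\alpha}\rho_\alpha=-u$, and $i_{\xi_\delta}\rho_\alpha=0$ for $\delta\ne\alpha$. This is \eqref{deta}, and the invariance of $r_a$ follows from \eqref{normal}. Cartan's formula and \eqref{LJ} give $i_{\xi_\alpha}d\Phi_\alpha=0$ and $i_{\xi_\beta}d\Phi_\alpha=-i_{\xi_\alpha}d\Phi_\beta=\rho_\gamma$. As $d\Phi_\alpha$ vanishes on $\cH$ by Lemma \ref{parallel}, we obtain \eqref{dPhi}.

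Suppose that $U$ vanishes on a non-empty connected open set. There both $\xi_3$ and $c\xi_3=[\xi_1,\xi_2]$ are Killing, so $c$ is a constant $c_0$. The Killing field $[\xi_1,\xi_2]-c_0\xi_3$ then vanishes on all of $M$, that is, $U=0$ and $c=c_0$ everywhere. Finally,
\[
cJ_2h=\Lie_{[\xi_1,\xi_2]}J_1=\Lie_{\xi_1}(-J_3h)=J_2h^2-J_3\Lie_{\xi_1}h .
\]
Separating the parts that commute and anticommute with $J_2$ gives $h^2=ch$ and $\Lie_{\xi_1}h=0$. The other indices are treated in the same way.
\end{proof}

\section{Transverse geometry in the integrable case}
For $c\in\R$ let $G_c$ be the simply connected Lie group with a left invariant frame $e_\alpha$ such that $[e_\alpha,e_\beta]=ce_\gamma$. Thus $G_0=\R^3$, and $G_c\cong SU(2)$ for $c\ne0$. The dual coframe satisfies $d\sigma_\alpha=-c\sigma_\beta\wedge\sigma_\gamma$, and the metric $\sum\sigma_\alpha^2$ is bi-invariant.

The first two families of models are principal bundles with a connection. In both, $\cH$ is the horizontal distribution with the metric of the base, the $\xi_\alpha$ are orthonormal fundamental vector fields orthogonal to $\cH$, and it remains only to specify $\phi_\alpha$ on $\cH$. The first construction goes back to Konishi \cite{Konishi}. For the corresponding hypercomplex manifolds and the use of instantons see \cite{Joyce,PPS}.

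\smallskip
\emph{Type A.} Let $Q^{4l}$, $l\ge1$, be a Riemannian manifold with a parallel rank $3$ bundle $\mathcal Q$ of skew endomorphisms, locally spanned by triples $(I_1,I_2,I_3)$ satisfying the quaternionic relations. If $l\geq2$, this means that $Q$ is quaternionic-K\"ahler, zero scalar curvature being allowed. If $l=1$, we orient $Q$ so that $\mathcal Q=\Lambda^+$ and we require $W^+=0$; the metric need not be Einstein. For $c\ne0$ let $P_c(Q)$ be the $SO(3)$-bundle of such triples, with the Levi Civita connection. Define the fundamental fields by $\xi_\alpha(I_\alpha)=0$ and $\xi_\alpha(I_\beta)=-\xi_\beta(I_\alpha)=cI_\gamma$. At the point $(I_1,I_2,I_3)$ let $\phi_\alpha$ act on $\cH$ as $I_\alpha$. A manifold of type A is a product $P_c(Q)\times K$ with $K$ hyper-K\"ahler.

\smallskip
\emph{Type B.} Let $(K,I_\alpha)$ be hyper-K\"ahler, and take a principal $G_c$-bundle over $K$ with connection form $\sum\eta_\alpha e_\alpha$ and curvature $\sum F_\alpha e_\alpha$. Let $\phi_\alpha$ act on $\cH$ as $I_\alpha$. We require that, at each point of the bundle, $F_a$ be $I_a$-invariant for every $a\in S^2$. If $c\ne0$, moving along a fibre rotates $(F_1,F_2,F_3)$ arbitrarily. The requirement then says that each $F_\alpha$ is invariant under all the $I_a$, that is, the connection is an \emph{instanton}.

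\begin{theorem}\label{AB}
The manifolds of types A and B are horizontally $3$-quasi-Sasakian. Every horizontally $3$-quasi-Sasakian manifold with integrable vertical distribution is locally isomorphic to one of them.
\end{theorem}
\begin{proof}
Consider the two constructions, at first without their curvature requirements. The Reeb vector fields are Killing. In horizontal directions $\nabla^{\cH}$ agrees with the pull-back $\tilde\nabla$ of the Levi Civita connection of the base, so the structures are horizontally parallel. Also \eqref{LJ} holds, with $h=0$ on $TK$ and $h=c$ on its orthogonal complement in $E$. By Lemma \ref{criterion}, the requirement in type B is therefore equivalent to hyper-normality.

On $P_c(Q)$ we have
\begin{equation}\label{taut}
\tilde\nabla\phi_\alpha=c(\eta_\gamma\otimes\phi_\beta-\eta_\beta\otimes\phi_\gamma),
\end{equation}
whence $[R^Q(X,Y),I_\alpha]=c(F_\gamma(X,Y)I_\beta-F_\beta(X,Y)I_\gamma)$. We use the well-known form of the curvature of $\mathcal Q$ \cite[Chapters 13 and 14]{Besse}. For $l\ge2$ it says that $F_a$ is a constant multiple of the K\"ahler form of $I_a$, so Lemma \ref{criterion} applies. For $l=1$ it says that $F_a$ is, up to a non-zero constant, the image of that K\"ahler form under the curvature operator. Now the $I_a$-invariant $2$-forms are spanned by $\Lambda^-$ and the K\"ahler form of $I_a$. So hyper-normality means that every self-dual form is an eigenvector of the traceless operator $W^+$, that is, $W^+=0$.

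Conversely, let $M$ be as in the statement, so that \eqref{integrable} holds. Locally $\cV$ is tangent to the fibres of a Riemannian submersion $\pi\colon M\to N$. On $\cH=\pi^*TN$ we have $\tilde\nabla_{\xi_\alpha}=\Lie_{\xi_\alpha}$, and $\tilde\nabla_X=\nabla^{\cH}_X$ for $X\in\cH$. By Lemma \ref{parallel} the $\phi_\alpha$ are parallel in horizontal directions. So is $\Lie_{\xi_1}\phi_2=\phi_3h$, because the flow of $\xi_1$ preserves $\cH$ and $\nabla^{\cH}$. Together with \eqref{integrable}, this shows that $h|_{\cH}$ projects to a parallel symmetric tensor on $N$ with $h^2=ch$.

If $h|_{\cH}=0$, which is always the case for $c=0$, then the $\phi_\alpha$ project to a hyper-K\"ahler structure on $N$. The $\xi_\alpha$ make $M$ locally a principal $G_c$-bundle with connection $\cH$.

Otherwise $c\ne0$ and, by the local de Rham theorem, $N=Q\times K$ with $h=c$ on $TQ$ and $h=0$ on $TK$. On $TK$ the $\phi_\alpha$ are $\tilde\nabla$-parallel, so $K$ is hyper-K\"ahler. On $TQ$ they satisfy \eqref{taut}, so their span is the pull-back of a parallel bundle $\mathcal Q$ on $Q$. Consider the map
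\[
M\to P_c(Q)\times K,\qquad x\mapsto\big((\phi_1,\phi_2,\phi_3)_x|_{TQ},\ \mathrm{pr}_K\pi(x)\big).
\]
It covers the identity of $N$, and by \eqref{taut} it preserves the Reeb vector fields and the horizontal distributions. Hence it is a local isomorphism. In both cases the curvature requirement holds by the first part of the proof.
\end{proof}

\section{The non-integrable case}
\emph{Type C.} Let $\lambda_1\ne\lambda_2$ be real numbers, and let $f\colon I\to(0,1)$ be a solution, on an open interval with coordinate $s$, of
\begin{equation}\label{ode}
(2f-1)\frac{df}{ds}=\lambda_1(1-f)^2-\lambda_2f^2 .
\end{equation}
Put $f_1=f$ and $f_2=1-f$. On $I\times G_{\lambda_1}\times G_{\lambda_2}$, with left invariant coframes $\sigma^1_\alpha$ and $\sigma^2_\alpha$, set
\begin{equation}\label{modelC}
\begin{gathered}
g=\frac{ds^2}{f_1f_2}+\sum_{i,\alpha}f_i(\sigma^i_\alpha)^2,\qquad
\eta_\alpha=f_1\sigma^1_\alpha+f_2\sigma^2_\alpha,\\
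\Phi_\alpha=-ds\wedge(\sigma^1_\alpha-\sigma^2_\alpha)-\sum_if_i\,\sigma^i_\beta\wedge\sigma^i_\gamma .
\end{gathered}
\end{equation}
A manifold of type C is the product of this $7$-manifold with a hyper-K\"ahler manifold.

\begin{proposition}\label{Cexists}
The formulas \eqref{modelC} define a horizontally $3$-quasi-Sasakian structure whose vertical distribution is nowhere integrable.
\end{proposition}
\begin{proof}
On the product with $\R$, the forms $\sigma^1_0=-dt+ds/f_1$ and $\sigma^2_0=-dt-ds/f_2$ are closed, and $G=\sum_if_i\sum_{k=0}^3(\sigma^i_k)^2$. Let $T_i,e^i_\alpha$ be the frame dual to $\sigma^i_0,\sigma^i_\alpha$, so that $T=T_1+T_2$. The quaternionic triple determined by $J_\alpha T_i=e^i_\alpha$ induces \eqref{modelC}. Locally it is the product of the structures on $G_{\lambda_1}\times\R$ and $G_{\lambda_2}\times\R$ given by type B over a point, so it is integrable. The fields $\xi_\alpha=e^1_\alpha+e^2_\alpha$ are Killing, and $[\xi_\alpha,\xi_\beta]=\lambda_1e^1_\gamma+\lambda_2e^2_\gamma$ is not vertical. Finally, with $\dot f=df/ds$,
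\[
d\Phi_1=-ds\wedge\big((\lambda_1+\dot f)\,\sigma^1_2\wedge\sigma^1_3-(\lambda_2+\dot f)\,\sigma^2_2\wedge\sigma^2_3\big).
\]
On $\cH$ we have $f_1\sigma^1_\alpha=-f_2\sigma^2_\alpha$. So $d\Phi_1$ vanishes there exactly when $(\lambda_1+\dot f)f_2^2=(\lambda_2+\dot f)f_1^2$, which is \eqref{ode}.
\end{proof}

In the next three lemmas $M$ is horizontally $3$-quasi-Sasakian and $\cV$ is not integrable. By Proposition \ref{structure}, $M_0=\{U\ne0\}$ is open and dense.

\begin{lemma}\label{kappa}
There is a function $\kappa$ on $M_0$ such that, with $S=T+\kappa U$,
\begin{align}
d\eta_\alpha&=\Phi^h_\alpha+u\wedge(J_\alpha S)^\flat,\label{deta2}\\
d\Phi_\alpha&=-u\wedge(\eta_\beta\wedge\eta_\gamma+\kappa\,\eta_\beta\wedge u_\gamma+\kappa\,u_\beta\wedge\eta_\gamma).\label{dPhi2}
\end{align}
Moreover $h$, $U$ and $\kappa$ are invariant under the Reeb vector fields.
\end{lemma}
\begin{proof}
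Apply $\Lie_{\xi_\alpha}$ to \eqref{dPhi} and restrict to $\cH$. Since $\Lie_{\xi_\alpha}\Phi_\alpha=0$, \eqref{bracket} gives $u_\beta\wedge r_\beta+u_\gamma\wedge r_\gamma=0$. These three equations imply $u_\alpha\wedge r_\alpha=0$. A constant rotation of the three structures preserves the hypotheses (Lemma \ref{parallel}) and $h$. Hence $u_a\wedge r_a=0$ for all $a\in S^2$. As $r_a$ is $\phi_a$-invariant, also $u\wedge r_a=0$, so $r_a=\kappa(a)\,u\wedge u_a$ on $M_0$. Both $r_a$ and $u\wedge u_a$ are linear in $a$, the latter injectively, so $\kappa$ does not depend on $a$. This proves \eqref{deta2} and \eqref{dPhi2}.

Denote $\Lie_{\xi_1}$ by a prime. Then $h'$ is admissible and $h'T=c'T+U'$, so $U'$ is horizontal. Put $V=\kappa U'+\frac12\kappa'U$, $v=V^\flat$ and $v_1=(\phi_1V)^\flat$. From $(d\eta_1)'=0$ and \eqref{deta2} we get $\Phi^{h'}_1=-(v\wedge u_1+u\wedge v_1)$ on $\ker\eta_1$, that is,
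\[
G(X,h'X)=2\big(u(X)v(X)+u_1(X)v_1(X)\big),\qquad X\in\ker\eta_1 .
\]
On $\cH$ this quadratic form is invariant under all the $\phi_\alpha$, so its positive and negative indices are multiples of $4$. It vanishes on a subspace of codimension $2$, so both indices are at most $2$. Hence it is zero on $\cH$, and then on $\ker\eta_1$, since the right-hand side depends only on $X_{\cH}$. Lemma \ref{inj} gives $h'=0$ on $M_0$, hence on $M$. It follows that $U'=0$, and then that $\kappa'=0$. The same argument applies to $\xi_2$ and $\xi_3$.
\end{proof}

\begin{lemma}\label{two}
There are constants $\lambda_1\ne\lambda_2$ and a decomposition $T=T_1+T_2$ on $M$ such that $hT_i=\lambda_iT_i$ and the $\xi^i_\alpha=J_\alpha T_i$ are non-trivial Killing fields. The eigenvalues of $h$ lie in $\{0,\lambda_1,\lambda_2\}$. Put $f_i=|T_i|^2$, $\eta^i_\alpha=(\xi^i_\alpha)^\flat$ and $\tau=T_1^\flat=-T_2^\flat$, and let $p_i$ be the polynomials of degree one with $p_i(\lambda_j)=\delta_{ij}$. Then $M_0=\{f_1f_2\ne0\}$ and $u=(\lambda_1-\lambda_2)\tau$. On $M_0$ we have $f_1\ne f_2$ and
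\begin{equation}\label{system}
d\eta^i_\alpha=\Phi_\alpha^{hp_i(h)}+b_i\,u\wedge\eta^i_\alpha,\qquad
df_i=b_if_iu-\lambda_iT_i^\flat,\qquad d\tau=0,
\end{equation}
where $b_1=f_1/(f_1-f_2)$ and $b_2=f_2/(f_2-f_1)$.
\end{lemma}
\begin{proof}
For a real polynomial $q(x)$ let $\xi^q_\alpha=J_\alpha q(h)T$, a vector field on $M$. By Lemma \ref{kappa}, $[\xi_\alpha,\xi^q_\beta]=\xi^{xq}_\gamma$. So these fields lie in the Lie algebra generated by the $\xi_\alpha$; in particular they are Killing and preserve $h$. We claim that
\begin{gather}
\Lie_{\xi^q_\alpha}J_\alpha=0,\qquad \Lie_{\xi^q_\alpha}J_\beta=-\Lie_{\xi^q_\beta}J_\alpha=J_\gamma hq(h),\label{LJq}\\
d(\xi^q_\alpha)^\flat=\Phi_\alpha^{hq(h)}+u\wedge(J_\alpha q(h)S)^\flat\quad\text{on }M_0.\label{detaq}
\end{gather}
For $q=1$ these are \eqref{LJ} and \eqref{deta2}. One passes from $q$ to $xq$ by using $\Lie_{\xi^{xq}_\gamma}=[\Lie_{\xi_\alpha},\Lie_{\xi^q_\beta}]$ in \eqref{LJq}, and by applying $\Lie_{\xi_\gamma}$ to \eqref{detaq}. The claim follows by linearity.

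The space of Killing fields is finite-dimensional, so there is a monic polynomial $p$ of least degree with $p(h)T=0$ on $M$. As $h$ is symmetric, the roots $\lambda_1,\dots,\lambda_m$ of $p$ are real and simple, and $m\ge2$ because $U\not\equiv0$. By \eqref{LJq}, $hp(h)=0$. Let $p_i$ be the Lagrange polynomials of the roots and put $T_i=p_i(h)T$. Define $f_i$, $\xi^i_\alpha$ and $\eta^i_\alpha$ as in the statement. The spaces $\HH T_i$ are mutually orthogonal, and
\[
\sum f_i=1,\qquad c=\sum\lambda_if_i,\qquad U=\sum(\lambda_i-c)T_i,\qquad p_i(h)S=b_iT_i,
\]
where $b_i=1+\kappa(\lambda_i-c)$. Thus \eqref{detaq} gives the first equation in \eqref{system}. By minimality of $p$ the Killing fields $\xi^i_\alpha$ are non-trivial, so all the $f_i$ are positive on a dense open set.

We compute $i_{\xi^i_2}d\Phi_1$ in two ways. Cartan's formula, with \eqref{contr}, \eqref{LJq} and \eqref{detaq}, gives $b_i\,u\wedge\eta^i_3$. On the other hand, \eqref{dPhi2} gives $f_i\,u\wedge(b_i\eta_3+\kappa u_3)$. Evaluating both on $(U,\xi^j_3)$ we obtain, on $M_0$,
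\[
1+\kappa(\lambda_i+\lambda_j-2c)=0\qquad\text{for all }i\ne j .
\]
So $\lambda_i+\lambda_j$ does not depend on the pair $i\neq j$, and $m=2$. Now $U=(\lambda_1-\lambda_2)(f_2T_1-f_1T_2)$, and the last equation becomes $\kappa(\lambda_1-\lambda_2)(f_1-f_2)=1$. This gives the assertions about $M_0$, $u$ and $b_i$. The second equation in \eqref{system} follows from $df_i=-i_{\xi^i_1}d\eta^i_1$. Finally $i_{\xi^1_1}\Phi_1=\tau$, while $\Lie_{\xi^1_1}\Phi_1=0$ by \eqref{LJq} and $i_{\xi^1_1}d\Phi_1=0$ by \eqref{dPhi2}. Hence $d\tau=0$.
\end{proof}

On $M_0$ let $\cK\subset\cH$ be the orthogonal complement of $\HH T_1\oplus\HH T_2$ in $E$, and let $\cD$ be the orthogonal complement of $\cK$ in $TM$. The forms $\tau$ and $\sigma^i_\alpha=\eta^i_\alpha/f_i$ vanish on $\cK$ and are a coframe of $\cD$. The orthogonal projection $\Pi$ onto $\HH T_i$ satisfies
\[
\Phi^\Pi_\alpha=-T_i^\flat\wedge\sigma^i_\alpha-f_i\,\sigma^i_\beta\wedge\sigma^i_\gamma .
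\]
Let $\Theta_\alpha$ and $A_i$ be the restrictions to $\cK$ of $\Phi_\alpha$ and $hp_i(h)$, extended by zero. Using \eqref{system} we find
\begin{align}
\Phi_\alpha&=-\tau\wedge(\sigma^1_\alpha-\sigma^2_\alpha)-\sum_if_i\,\sigma^i_\beta\wedge\sigma^i_\gamma+\Theta_\alpha,\label{Phisplit}\\
d\sigma^i_\alpha&=-\lambda_i\,\sigma^i_\beta\wedge\sigma^i_\gamma+f_i^{-1}\Phi^{A_i}_\alpha.\label{dsigma}
\end{align}

\begin{lemma}\label{hK}
The endomorphism $h$ vanishes on $\cK$.
\end{lemma}
\begin{proof}
Otherwise, after possibly exchanging the indices, $\lambda_1\ne0$ and there is a local unit section $X$ of $\cK$ with $hX=\lambda_1X$. Then $A_1X=\lambda_1X$ and $A_2X=0$. Let $Y=\phi_1X$, and let $R$ be the section of $\cD$ with $\tau(R)=1$ and $\sigma^i_\alpha(R)=0$. The form $\Theta_1-\lambda_1^{-1}\Phi_1^{A_1}$ has $R,X,Y$ in its kernel, so its differential vanishes on $(R,X,Y)$. By \eqref{dsigma}, so does the differential of $f_1^{-1}\Phi_1^{A_1}$. Hence $d\Theta_1(R,X,Y)=f_1^{-1}(Rf_1)\Phi_1(X,Y)$. Now \eqref{dPhi2}, \eqref{Phisplit} and \eqref{system} give
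\[
0=d\Phi_1(R,X,Y)=f_1^{-1}(\lambda_1+Rf_1)\,\Phi_1(X,Y)=-b_1(\lambda_1-\lambda_2),
\]
which is impossible.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $M$ be a hyper-normal almost $3$-contact metric manifold with Killing Reeb vector fields, such that $d\Phi_1$ vanishes on the horizontal distribution. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\cV$ is integrable, and $M$ is locally isomorphic to a manifold of type A or B;
\item[(ii)] $\cV$ is not integrable, and $M$ is locally the Riemannian product of a hyper-K\"ahler manifold and a $7$-dimensional almost $3$-contact metric manifold. On a dense open set, $M$ is locally isomorphic to a manifold of type C.
\end{enumerate}
Conversely, all manifolds of types A, B and C satisfy the hypotheses.
\end{theorem}
\begin{proof}
By Theorem \ref{AB} and Proposition \ref{Cexists}, only the description in (ii) remains to be proved. By Lemma \ref{hK}, \eqref{dsigma} reduces to the Maurer--Cartan equations of $G_{\lambda_1}\times G_{\lambda_2}$. Since $d\tau=0$, near each point of $M_0$ there is a submersion to $I\times G_{\lambda_1}\times G_{\lambda_2}$, with kernel $\cK$, which pulls back $ds$ and the left invariant coframes to $\tau$ and the $\sigma^i_\alpha$. By \eqref{system}, $f=f_1$ is a function of $s$ with $df/ds=(\lambda_1-\lambda_2)f^2/(2f-1)-\lambda_1$, which is \eqref{ode}. As $|\tau|^2=f_1f_2$, the structure on $\cD$ is the pull-back of \eqref{modelC}.

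By \eqref{dPhi2} and \eqref{Phisplit}, $d\Theta_\alpha$ lies in the exterior algebra generated by $\tau$ and the $\sigma^i_\delta$. It also vanishes on $\cD$, because $\cD=\ker\Theta_\alpha$. Hence $d\Theta_\alpha=0$. So $\cD$ is integrable and the $\Theta_\alpha$ project to its local leaf space $K$. These three forms determine $g$ and the $\phi_\alpha$ on $\cK$, and they make $K$ hyper-K\"ahler by Hitchin's lemma. The two submersions identify $M_0$ locally with a manifold of type C.

Finally let $x\notin M_0$, say $f_2(x)=0$. If $\lambda_2=0$, then $hp_2(h)=0$, and \eqref{system} shows by continuity that the Killing field $\xi^2_1$ has zero $1$-jet at $x$. This is impossible, so $\lambda_2\ne0$. Then $\ker(h-\lambda_2)$ is a smooth bundle that equals $\HH T_2$ on $M_0$. Since $T_1(x)\ne0$, the distribution $\cK$ extends smoothly across $x$. By continuity $\cK$ and the $\phi_\alpha|_{\cK}$ are parallel on all of $M$, which gives the local product near $x$.
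\end{proof}

\begin{remark}
If $\lambda_1\lambda_2>0$, then \eqref{ode} has a constant solution, which gives a compact example of type C on $S^1\times S^3\times S^3$. The $3$-$(\alpha,\delta)$-Sasaki manifolds of dimension at least $7$ occur in two places. They are of type A, with $K$ a point and $Q$ Einstein of non-zero scalar curvature, or of type B, with $c=0$ and the $F_\alpha$ equal to a common non-zero multiple of the K\"ahler forms.
\end{remark}

\section{Minimal hypotheses for the splitting theorem}
When one fundamental form is closed, the Killing hypothesis is automatic and type C does not occur.

\begin{theorem}\label{oneform}
Let $M$ be an almost $3$-contact metric manifold whose first structure is quasi-Sasakian and whose second structure is normal. Then the Reeb vector fields are Killing, and $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$ for a constant $c$.
\begin{enumerate}
\item[(i)] If $c\ne0$, then $M$ is $3$-quasi-Sasakian, and it is locally the Riemannian product of a $3$-$\alpha$-Sasakian and a hyper-K\"ahler manifold.
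\item[(ii)] If $c=0$, then $M$ is locally of type B over a hyper-K\"ahler manifold $K$, with
\[
d\eta_1=F,\quad d\eta_2=d\eta_3=0,\quad d\Phi_2=\eta_3\wedge F,\quad d\Phi_3=-\eta_2\wedge F,
\]
where $F$ is a closed $2$-form on $K$ invariant under $I_1,I_2,I_3$. Locally every such form $F$ occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
$M$ is hyper-normal and $\xi_1$ is Killing, so \eqref{LJ} holds with $h$ admissible. Let $k=\Lie_{\xi_2}G$. Since the $\Lie_{\xi_2}J_\alpha$ are skew-symmetric, $k$ is invariant under all the $J_\alpha$. As $k(T,\cdot)=0$, it follows that $k$ vanishes whenever one argument lies in $\cH^\perp$. Cartan's formula gives
\[
-d\eta_3=\Lie_{\xi_2}\Phi_1=k(\cdot,J_1\cdot)-\Phi^h_3 .
\]
On $\cH$ the forms $d\eta_3$ and $\Phi^h_3$ are $\phi_3$-invariant, whereas $k(\cdot,J_1\cdot)$ is anti-invariant. So $k=0$ and $\rho_3=0$. In the same way $\xi_3$ is Killing and $\rho_2=0$. Thus $M$ is horizontally $3$-quasi-Sasakian. Proposition \ref{structure} gives $U=0$ and $r_2=r_3=0$, hence \eqref{integrable} and
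\[
d\Phi_2=\eta_3\wedge r_1,\qquad d\Phi_3=-\eta_2\wedge r_1 .
\]
Applying $\Lie_{\xi_2}$ to $d\eta_3=\Phi^h_3$ we get $c\,d\eta_1=\Phi_1^{h^2}=c\Phi^h_1$, that is, $cr_1=0$.

If $c\ne0$, then all the $\Phi_\alpha$ are closed and $d\eta_\alpha=\Phi^h_\alpha$. We apply Theorem \ref{AB}. In type A, $d\eta_\alpha=c\Phi_\alpha$ on the factor $P_c(Q)$. In type B the connection is flat, so $M$ is locally $G_c\times K$, and $d\eta_\alpha=c\Phi_\alpha$ on $G_c$. This proves (i).

If $c=0$, then $h=0$ and $M$ is locally of type B with $F_2=F_3=0$. The curvature requirement then says that $F=F_1$ is invariant under every $I_a$. Conversely, such an $F$ is locally the curvature of a connection, and the resulting manifold of type B has $d\Phi_1=0$ by \eqref{dPhi}.
\end{proof}

\begin{corollary}
If two of the structures of an almost $3$-contact metric manifold are quasi-Sasakian, then so is the third. If one is Sasakian and another is normal, then the manifold is $3$-Sasakian.
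\end{corollary}
\begin{proof}
In case (ii) above, $d\Phi_2=0$ forces $F=0$. If $d\eta_1=2\Phi_1$, evaluation on $(\xi_2,\xi_3)$ gives $c=2$. Then $d\eta_\alpha=\Phi^h_\alpha$ for all $\alpha$, and $h=2$ by Lemma \ref{inj}.
\end{proof}

We now drop hyper-normality as well. Consider the nine conditions
\[
N_\alpha\colon\ J_\alpha\text{ is integrable},\qquad C_\alpha\colon\ d\Phi_\alpha=0,\qquad K_\alpha\colon\ \xi_\alpha\text{ is Killing}.
\]
They are not affected by changing the sign of a structure, so their indices may be permuted arbitrarily. Call a set of these conditions \emph{saturated} if it is closed under the two classical implications recalled in \S2: two of the $N_\alpha$ imply the third, and $N_\alpha$ and $C_\alpha$ imply $K_\alpha$. Every set is equivalent to a saturated one.

\begin{theorem}\label{table}
Let $n\ge1$. A saturated set of conditions forces an almost $3$-contact metric manifold of dimension $4n+3$ to be $3$-quasi-Sasakian if and only if, up to a permutation of the indices, it contains one of the sets
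\[
\text{\rm(a)}\ \{C_1,C_2,C_3,K_1,K_2\},\quad
\text{\rm(b)}\ \{N_1,C_1,C_2,K_2\},\quad
\text{\rm(c)}\ \{N_1,C_1,C_2,K_3\}.
\]
\end{theorem}
\begin{proof}
In all three cases $C_1$, $C_2$ and $K_1$ hold. So $\Lie_{\xi_1}J_1=0$, and Lemma \ref{lemh} gives an admissible $h$ with $\Lie_{\xi_1}J_2=J_3h$ and $\Lie_{\xi_1}J_3=-J_2h$. By Cartan's formula,
\begin{equation}\label{rho23}
\rho_3=0,\qquad \rho_2=i_{\xi_1}d\Phi_3 .
\end{equation}
If $K_2$ holds, then likewise $\Lie_{\xi_2}J_2=0$ and $\Lie_{\xi_2}J_1=-J_3\tilde h$, with $\tilde h$ admissible and $d\eta_3=\Phi_3^{\tilde h}$. By Lemma \ref{inj}, $\tilde h=h$. So in cases (a) and (b) the derivatives along $\xi_1$ and $\xi_2$ are as in \eqref{LJ}, and
\begin{equation}\label{rho1}
\rho_1=-i_{\xi_2}d\Phi_3 .
\end{equation}

\emph{Case} (a). Here $d\eta_\alpha=\Phi^h_\alpha$ for all $\alpha$, and $i_{\xi_1}d\eta_1=0$ gives $hT=cT$. Cartan's formula now determines $\Lie_{\xi_3}\Phi_\alpha$ and $\Lie_{\xi_3}\eta_\alpha$. In terms of the forms $\Omega_\alpha=G(\cdot,J_\alpha\cdot)$ on $E$, the result is
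\[
\Lie_{\xi_3}\Omega_1=G(\cdot,J_2h\cdot),\qquad \Lie_{\xi_3}\Omega_2=-G(\cdot,J_1h\cdot),\qquad \Lie_{\xi_3}\Omega_3=0 .
\]
Write $\Lie_{\xi_3}G=G(\cdot,k\cdot)$. Then $\Lie_{\xi_3}$ sends $J_1,J_2,J_3$ to $J_2h-kJ_1$, $-J_1h-kJ_2$, $-kJ_3$. Differentiating $J_3=J_1J_2$ gives $J_1kJ_2=0$. So $k=0$ and \eqref{LJ} holds. By Lemmas \ref{parallel} and \ref{criterion}, $M$ is hyper-normal.

In cases (b) and (c), $J_1$ is integrable and $\Omega=\Omega_2+i\Omega_3$ has type $(2,0)$. So $d\Omega$ has type $(3,0)+(2,1)$, and its restriction to $M$ is $i\,d\Phi_3$. On the $J_1$-invariant bundle $\ker\eta_1$, a purely imaginary form of this type is zero. Hence $d\Phi_3=\eta_1\wedge\mu$, where $\mu=i_{\xi_1}d\Phi_3=\rho_2$. Moreover $d\Omega(\xi_1,X,Y)=0$ for $X,Y$ of type $(0,1)$, so the real form $\mu$ is $\phi_1$-invariant. By case (a) it suffices to show that $\mu=0$.

\emph{Case} (c). Both $d\eta_2=\Lie_{\xi_3}\Phi_1=G(\cdot,(\Lie_{\xi_3}J_1)\cdot)$ and $\Phi^h_2$ are $\phi_1$-anti-invariant on $\ker\eta_1$. Hence their difference $\mu$ vanishes.

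\emph{Case} (b). From $i_{\xi_2}d\eta_2=0$ we get $i_{\xi_2}\mu=-u$. So \eqref{rho23} and \eqref{rho1} become
\[
d\eta_1=\Phi^h_1+u\wedge\eta_1,\qquad d\eta_2=\Phi^h_2+\mu,\qquad d\eta_3=\Phi^h_3 .
\]
The equation $\Lie_{\xi_1}d\eta_1=0$ and Lemma \ref{inj} give $\Lie_{\xi_1}h=0$. Next, $\Lie_{\xi_1}\eta_2=-\Lie_{\xi_2}\eta_1=c\eta_3+u_3$. Therefore $\Lie_{\xi_1}d\eta_2+\Lie_{\xi_2}d\eta_1=0$, which on $\ker\eta_1$ reads
\[
u\wedge(c\eta_3+u_3)=\Lie_{\xi_1}\mu+\Phi_1^{\Lie_{\xi_2}h}.
\]
The right-hand side is $\phi_1$-invariant. The left-hand side takes the value $|U|^4$ on $(U,\phi_3U)$ and the value $0$ on $(\phi_1U,\phi_1\phi_3U)$. So $U=0$, and $\mu$ is horizontal.

Evaluating $0=d^2\Phi_3=d\eta_1\wedge\mu-\eta_1\wedge d\mu$ on $\xi_2$, $\xi_3$ and two horizontal vectors gives $c\mu=0$. On the open set where $\mu\ne0$ we thus have $[\xi_1,\xi_2]=0$. There $0=\Lie_{[\xi_1,\xi_2]}J_1=J_2h^2$, so $h=0$, $d\eta_1=d\eta_3=0$ and $d\eta_2=\mu$. It follows that $\xi_3$ preserves the $\eta_\alpha$, $\mu$ and $\Phi_2$, while $\Lie_{\xi_3}\Phi_1=\mu$. In particular $\xi_3$ preserves the volume form $\eta_2\wedge\Phi_2^{2n+1}=\eta_1\wedge\Phi_1^{2n+1}$. Differentiating once and twice we find
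\[
\eta_1\wedge\mu\wedge\Phi_1^{2n}=0,\qquad \eta_1\wedge\mu^2\wedge\Phi_1^{2n-1}=0 .
\]
So the real eigenvalues of the $(1,1)$-form $\mu$ with respect to $\Phi_1$ have vanishing first and second elementary symmetric functions. The sum of their squares is then zero, a contradiction. Hence $\mu=0$.

\emph{Necessity.} None of the following three manifolds is $3$-quasi-Sasakian. We give them in dimension $7$; for $n>1$, multiply by $\HH^{n-1}$.
\begin{enumerate}
\item The manifold of Theorem \ref{oneform}(ii), with $K=\HH$ and $F\neq0$ a constant anti-self-dual form. It satisfies all the conditions except $C_2$ and $C_3$.
\item The hypersurface $S^1\times\mathbb C^3$ of $\HH^2=(\mathbb C^4,I_1)$, with $\xi_\alpha=I_\alpha\nu$ for a unit normal $\nu$. The $\Phi_\alpha$ are restrictions of the K\"ahler forms, and the first structure is the product of a circle and a K\"ahler manifold. So $C_1,C_2,C_3,N_1,K_1$ hold. The field $\xi_2$ is tangent to $\mathbb C^3$ and constant along it, but it rotates along $S^1$, so it is not Killing.
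\item The product $\R^3\times\mathbb C^2$, with $\eta_\alpha=dx_\alpha$. Here $\mathbb C^2$ has the metric $e^{\operatorname{Re}z}|dz|^2+e^{-\operatorname{Re}z}|dw|^2$ and the almost hyper-Hermitian structure in which $I_3$ is the standard complex structure and the associated $(2,0)$-form is $dz\wedge dw$. Then $C_1,C_2,N_3$ and all the $K_\alpha$ hold, but $C_3$ fails.
\end{enumerate}
Let $\Sigma$ be a saturated set containing no permutation of (a), (b) or (c). We show that, up to a permutation, one of these examples satisfies $\Sigma$. If $\Sigma$ contains at most one $C_\alpha$, use (1). If it contains all three, then it contains at most one $K_\alpha$ and no $N_\beta$ with another index, and we use (2). Suppose finally that it contains $C_1$ and $C_2$ but not $C_3$. If it contains neither $N_1$ nor $N_2$, use (3). If it contains $N_1$, say, then it contains neither $K_2$ nor $K_3$. By saturation it contains neither $N_2$ nor $N_3$, and we use (2).
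\end{proof}

\end{document}
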